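\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\la}{\lambda}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GK}
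\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Holomorphic families of stability conditions for category $\cO$]{Holomorphic families of stability conditions for category $\cO$ and its Gelfand-Kirillov subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandakumar constructed a real variation of stability conditions on each Gelfand-Kirillov subquotient of the principal block $\cO_0$, and asked whether the whole block can be treated. We show that the entire universal cover of the regular locus in the dual Cartan embeds as a closed complex submanifold in the space of Bridgeland stability conditions on $D^b(\cO_0)$, compatibly with the braid group action. The central charge is the numerator of the character. By degeneration we obtain holomorphic families over the same universal cover for all parabolic blocks and all Gelfand-Kirillov subquotients. For the latter, the central charge is the leading coefficient polynomial. We also construct a polynomial real variation on the whole block. The main tool is a Hartogs extension theorem for families of stability conditions.
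\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about Bridgeland stability conditions on the principal block $\cO_0$ of category $\cO$ for a complex semisimple Lie algebra $\mathfrak g$. The braid group $\BB_W$ acts on $D^b(\cO_0)$ by wall-crossing functors. It also acts by deck transformations on the universal cover $\widetilde X$ of the complement $X\subset\fh^*$ of the coroot hyperplanes. We will show that the second action is the restriction of the first to a complex submanifold of $\Stab(D^b(\cO_0))$.

Descriptions of this kind are known for the $2$-Calabi-Yau categories of Kleinian singularities, by work of Thomas \cite{T} and Bridgeland \cite{Br2}. For $\mathfrak g=\mathfrak{sl}_2$, the space $\Stab(D^b(\cO_0))$ was studied by Woolf \cite{Wo} in the language of constructible sheaves on $\mathbb P^1$. For general $\mathfrak g$, the closest results we know are those of Anno, Bezrukavnikov and Mirkovi\'c \cite{ABM} and of Nandakumar \cite{N}, which we now recall.

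\subsection{Real variations and their complexification}
A real variation of stability conditions \cite{ABM} assigns a t-structure to each chamber of a real hyperplane arrangement. A polynomial central charge governs the passage from one chamber to the next. The first examples came from Slodowy slices, and others were found by Zhao \cite{Z} and Webster \cite{We}. Losev \cite{Lo} proved the related perversity of wall-crossing functors for quantized symplectic resolutions.

The authors of \cite{ABM} suggest that the complexified central charge should lift to a map from a covering of the whole complex hyperplane complement to $\Stab$ (Remark 4 there). They construct a map with a non-holomorphic central charge, on a domain whose real parts lie on at most one wall. That domain does not see the braid relations, and they ask for one that does (Remark 2 there).

Nandakumar \cite{N} considers the subquotient $\cO_0^d$ of modules of Gelfand-Kirillov dimension at most $d$, modulo those of smaller dimension. He shows that the leading coefficients of translated modules define a real variation on $D^b(\cO^d_0)$. He then follows \cite{ABM} to pass to Bridgeland stability conditions. The central charge is again not holomorphic, the domain covers a proper subset of $X$, and continuity is checked across faces of codimension one. Parabolic blocks and the whole of $\cO_0$ are left open in \cite[\S5.2, \S5.4]{N}. The obstacle named there for $\cO_0$ is the lack of a substitute for the dimension of a module.

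\subsection{The main construction}
Our substitute is the character. Fix a regular dominant $\xi\in\fh_{\mathbb R}$, and let $\Delta_w$ be the Verma module of highest weight $w\rho-\rho$. For $\la\in\fh^*$, define a central charge by
\[ Z_{\la,\xi}[\Delta_w]=e^{\pr{w\la}{\xi}}. \]
Precise versions of the following statements are given in Section \ref{s:main}.

\medskip
\textbf{Main Theorem:}
\begin{itemize}
\item The map $\la\mapsto Z_{\la,\xi}$ lifts to a holomorphic, $\BB_W$-equivariant closed embedding $\widetilde X\hookrightarrow\Stab(D^b(\cO_0))$. Over the dominant real chamber the heart is $\cO_0$.
\item For every $d$, the complex polynomial central charge of \cite{N} lifts to a holomorphic, $\BB_W$-equivariant map $\widetilde X\to\Stab(D^b(\cO_0^d))$, defined on all of $\widetilde X$. There are similar maps for the parabolic blocks $\cO_0^\fp$ and for their Gelfand-Kirillov subquotients.
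\item The braid group translates of $\cO_0$ form a real variation of stability conditions on the whole of $D^b(\cO_0)$, with an explicit polynomial central charge.
\end{itemize}

\subsection{Proof of main results}
We begin far away from the real chambers. When the imaginary part of $\la$ is large, stability conditions can be glued from those attached to smaller Weyl groups. In Section \ref{s:hartogs} we show that the constant in the support property is plurisubharmonic on $\Stab$. So is a function that measures phase gaps across non-zero morphisms. In rank at least two, the first fact lets us extend the glued family over the missing region. The second supplies the uniform bound needed to glue again in higher rank.

In Section \ref{s:proofs} we carry out this induction, and use the duality on $\cO_0$ to identify the hearts over the real points. A Phragm\'en-Lindel\"of argument then shows that the slicings are Lipschitz in $\xi$. This allows us to send $\xi$ to the boundary of its chamber, where the subquotients and parabolic blocks appear. Section \ref{s:further} lists some questions that we do not settle.

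\section{Statement of main results}

\subsection{Stability conditions}
Let $\cT$ be a triangulated category whose Grothendieck group is free of finite rank. Fix a Euclidean norm on $K^0(\cT)_{\mathbb R}$ which is at least $1$ on non-zero classes. Stability conditions $\sigma=(Z,\cP)$ are those of \cite{Br1}, and we require the support property:
\[ \kappa(\sigma):=\sup\{\|E\|/|Z(E)| : E \text{ semistable}\}<\infty. \]
We write $\phi^\pm_\sigma(E)$ for the extreme Harder-Narasimhan (HN) phases of $E\neq0$, and $m_\sigma(E)$ for its mass. The distance $d(\cP,\cP')$ between slicings is the supremum of the differences of the functions $\phi^\pm$. It can be computed on $\cP$-semistable objects \cite[Lemma 6.1]{Br1}. We will use the following facts.
\begin{itemize}
\item[(S1)] The map $\sigma\mapsto Z$ is a local biholomorphism on the Hausdorff manifold $\Stab(\cT)$. The open ball of radius $1/\kappa(\sigma)$ about $Z$ has a continuous lift through $\sigma$. (Apply the main theorem of \cite{Ba} to the form $\kappa^2|Z|^2-\|\cdot\|^2$.) In particular, continuous lifts over a connected space are determined by one value.
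\item[(S2)] The functions $\phi^\pm_\sigma(E)$ and $\log m_\sigma(E)$ are continuous in $\sigma$, uniformly in $E$ \cite[Proposition 8.1]{Br1}.
\item[(S3)] Each $\cP(\phi)$ has finite length, and a $\sigma$-stable object is semistable near $\sigma$. Indeed, its HN factors at nearby points have bounded $\sigma$-mass and $\sigma$-phases close to $\phi$. Only finitely many semistable classes have bounded mass, so these factors lie in $\cP(\phi)$, and there is only one of them.
\item[(S4)] Mass is subadditive in distinguished triangles (\cite[Proposition 3.3]{Ik}, with the proof completed in \cite{HLR}).
\end{itemize}

\begin{definition}
Let $H$ be a functor on $\cT^{op}\times\cT'$ that is cohomological in each variable. For $\sigma\in\Stab(\cT)$ and $\sigma'\in\Stab(\cT')$, put
\[ D_H(\sigma,\sigma')=\sup\{\phi^-_\sigma(E)-\phi^+_{\sigma'}(F) : H(E,F)\ne0\}. \]
\end{definition}

If $H(E,F)\ne0$, then $H$ is non-zero on some pair of stable factors of $E$ and $F$. So the supremum may be taken over stable objects. When $\cT=\cT'$, the maps from the first HN factor and to the last one show that
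\begin{equation}\label{e:dist}
d(\cP,\cP')\le\max\{D_{\Hom}(\sigma,\sigma'),D_{\Hom}(\sigma',\sigma)\}.
\end{equation}

\subsection{The braid group action}
Let $S$ be the set of simple roots, which we identify with the simple reflections. Let $N$ be the number of positive roots, and put $\cD=D^b(\cO_0)$. For $s\in S$, let $\theta_s$ be the self-adjoint wall-crossing functor, and put $\Phi_s=\mathrm{Cone}(\mathrm{id}\to\theta_s)$. These complexes of functors are invertible and satisfy the braid relations up to homotopy \cite{R}; see also \cite{MS}. They define an action $\Phi$ of $\BB_W$ on $\cD$, and on the derived category of any Serre subquotient of $\cO_0$ stable under the $\theta_s$. We recall three standard facts; see \cite{H}.
\begin{itemize}
\item[(O1)] The $\Delta_w$ are exceptional and generate $\cD$. If $\Ext^*(\Delta_w,\Delta_{w'})\ne0$, then $w\ge w'$ in the Bruhat order. If $w\ge w'$, there is a unique embedding $\Delta_w\subset\Delta_{w'}$ up to scalar, and it spans the $\Hom$ space.
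\item[(O2)] If $ws>w$, adjunction gives an exact sequence $0\to\Delta_w\to\theta_s\Delta_w\to\Delta_{ws}\to0$, and $\theta_s$ kills $\Delta_w/\Delta_{ws}$. Thus $\Phi_s\Delta_w\cong\Delta_{ws}$.
\item[(O3)] The duality $\DD$ fixes the simple modules, and $\DD\Phi_s\cong\Phi_s^{-1}\DD$. We write $\nabla_w=\DD\Delta_w$.
\end{itemize}
By (O2), $Z_{s\la,\xi}(\Phi_sE)=Z_{\la,\xi}(E)$ for all $E$.

\subsection{The universal cover}
We let $W$ act linearly on $\fh^*$, so our $\la$ is the $\la+\rho$ of \cite{N}. Fix an invariant inner product. We always write $\la=x+iy$ with $x,y$ real. Let $A\subset\fh^*_{\mathbb R}$ and $\check A\subset\fh_{\mathbb R}$ be the open dominant chambers.

For $J\subset S$, let $V_J$ be the complex span of $J$. Let $X_J\subset V_J$ be the complement of the reflection hyperplanes of $W_J$. Fix a lift to the universal cover $\widetilde X_J$ of the convex tube
\[ T_J=\{\la\in V_J:\pr{y}{\check\alpha}>0\text{ for all }\alpha\in J\}. \]
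The deck group of $\widetilde X_J\to X_J/W_J$ is the braid group $\BB_J$ \cite{Bk}. We choose the identification as follows. The generator $\tilde s$ covers $s$, and moves $T_J$ to the lift of $sT_J$ that is reached when $y$ crosses the wall of $s$ while $\pr{x}{\check\alpha_s}>0$.

We omit the subscript when $J=S$. The chamber $A$ is lifted as part of the boundary of $T$. Points of $\widetilde X_J$ and their images in $X_J$ are denoted by the same letter.

\subsection{Main results}\label{s:main}

\begin{theorem}\label{t:A}
For each $\xi\in\check A$ there is a unique holomorphic map $\sigma_\xi:\widetilde X\to\Stab(\cD)$ with central charge $Z_{\la,\xi}$, such that $\cP(0)=\cO_0$ over $A$. It is a $\BB_W$-equivariant closed embedding.
\end{theorem}

In the next theorem, $\xi\in\check A$, and the triple $(\cB,\xi_0,k)$ is of one of two kinds.
\begin{itemize}
\item[(G)] $\cB$ is a Serre subcategory of $\cO_0^d$ stable under the $\theta_s$, $\xi_0=0$, and $k=N-d$. For instance, $\cB$ may be $\cO_0^d$, or the corresponding subquotient of a parabolic block.
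\item[(P)] $\cB=\cO_0^\fp$ for a standard parabolic $\fp$ with Levi factor $\fl$. The element $\xi_0$ is dominant with centralizer $\fl$, and $k$ is the number of positive roots of $\fl$.
\end{itemize}
Let $Z^\cB_\la$ be the coefficient of $t^k$ in $Z_{\la,\xi_0+t\xi}$. In case (G), if $[M]=\sum a_w[\Delta_w]$, then
\[ Z^\cB_\la[M]=\frac1{k!}\sum_w a_w\pr{w\la}{\xi}^k. \]
For $\xi=\check\rho$ this is the central charge of \cite[\S3]{N}, up to a positive constant.

\begin{theorem}\label{t:B}
There is a unique holomorphic map $\widetilde X\to\Stab(D^b(\cB))$ with central charge $Z_\la^\cB$, such that $\cP(0)=\cB$ over $A$. It is $\BB_W$-equivariant.
\end{theorem}

\begin{example}
For $d=0$ the category $\cO^0_0$ is that of vector spaces, and $\Phi_s=[1]$. The space of stability conditions is $\mathbb C$, and our map is $\log\prod_{\alpha>0}\pr{\la}{\check\alpha}$ plus a constant. So the map in Theorem \ref{t:B} need not be injective.

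This example also shows why faces of higher codimension call for a new method. Near a point $iy\in\widetilde X$, the real part $x$ runs through all chambers, and the corresponding translates of $\cO_0^0$ run through $N+1$ different shifts. If $N\ge2$, no continuous family near $iy$ can have its heart prescribed by the chamber of $x$, as in \cite[\S4.3]{N}. $\blacksquare$
\end{example}

We recall the definition of a real variation \cite{ABM}. It consists of a real polynomial central charge $Z$ and a bounded t-structure for each chamber, subject to two conditions.
\begin{enumerate}
\item On each chamber, $Z$ is positive on the non-zero objects of the heart.
\item Consider two adjacent chambers. Let $\cC_n$ consist of the complexes whose cohomology objects, for the lower chamber, have central charge vanishing to order at least $n$ on the common wall. Then the t-structure of the upper chamber is compatible with the $\cC_n$, and on $\cC_n/\cC_{n+1}$ it is the shift by $[n]$ of that of the lower chamber.
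\end{enumerate}
We regard $wsA$ as lying above $wA$ when $ws>w$, and write $\tilde w\in\BB_W$ for the positive lift of $w$.

\begin{theorem}\label{t:C}
For all but finitely many $c>|\xi|$, the central charge
\[ Z^{\mathrm{pol}}_\la[\Delta_w]=\bigl(c(1+|\la|^2)+\pr{w\la}{\xi}\bigr)^N,\qquad \la\in\fh^*_{\mathbb R}, \]
and the hearts $\Phi(\tilde w)\cO_0$ on the chambers $wA$ form a real variation of stability conditions on $\cD$.
\end{theorem}

\section{Extending families of stability conditions}\label{s:hartogs}

\subsection{Two plurisubharmonic functions}

\begin{proposition}\label{p:psh}
The function $\log\kappa$ is continuous and plurisubharmonic on $\Stab(\cT)$. The same holds for $D_H$ on any component of $\Stab(\cT)\times\Stab(\cT')$ on which it takes a finite value.
\end{proposition}

\begin{proof}
The suprema defining $\kappa$ and $D_H$ need not be attained, so we penalize large objects. For $0\le\delta<1$, put
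\begin{align*}
u_\delta&=\sup_{[E]\ne0}\bigl((1-\delta)\log\|E\|-\log m_\sigma(E)\bigr),\\
v_\delta&=\sup_{H(E,F)\ne0}\bigl(\phi^-_\sigma(E)-\phi^+_{\sigma'}(F)-\delta\log m_\sigma(E)-\delta\log m_{\sigma'}(F)\bigr).
\end{align*}
Both suprema may be taken over stable objects. For $u_\delta$, this is because $\|\cdot\|^{1-\delta}$ is subadditive, while mass is the sum of the masses of the stable factors. For $v_\delta$, passing to stable factors on which $H\ne0$ does not decrease the expression. In particular $u_0=\log\kappa$ and $v_0=D_H$.

Masses are bounded below by $1/\kappa$, and $\|E\|\geq1$. So these functions are finite, and converge pointwise to $u_0$ and $v_0$ as $\delta\to0$. By (S2) they are equicontinuous, so the convergence is locally uniform. It is therefore enough to treat $\delta>0$.

On stable objects, the two expressions are at most $u_0-\delta\log\|E\|$ and $v_0-\delta\log(|Z(E)||Z'(F)|)$. By the support property, only finitely many classes give a value above any fixed bound. The classes determine the first expression, and determine the second modulo $2\mathbb Z$. Hence at each point the suprema are attained by stable objects.

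By (S3), these objects remain semistable nearby, so the expressions are pluriharmonic there. Thus at each point, $u_\delta$ and $v_\delta$ have a local pluriharmonic minorant with the same value. They therefore satisfy the sub-mean value inequality on small discs.
\end{proof}

\subsection{A Hartogs theorem}
The next result is a variant of the classical extension theorems of Hartogs, Bochner and Grauert-Remmert \cite{GR}. We give a direct proof in the form that we need. Let $V$ be the complexification of a Euclidean space of dimension at least $2$. Let $\Pi$ be a product of linear forms, and put $Y=\{\Pi\ne0\}\subset V$.

\begin{proposition}\label{p:hartogs}
Let $R>0$.
\begin{enumerate}
\item Let $u$ be continuous and plurisubharmonic on $Y$. If $u\le M$ where $|y|=R$, then $u\le M$ where $|y|\le R$.
\item Let $\cE\to Y$ be a local biholomorphism with $\cE$ Hausdorff, and let $u$ be continuous and plurisubharmonic on $\cE$. Suppose that for each compact $K\subset Y$ and each $M$, there is an $\epsilon>0$ such that every point over $K$ with $u\le M$ lies on a section over the $\epsilon$-ball about its image. Then every section $s$ over $\Omega=\{\la\in Y:|y|>R\}$ extends to $Y$.
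\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ be the complex quadratic form on $V$, and put $f=\Pi e^{-q}:Y\to\mathbb C^*$. Then $|f|=|\Pi|e^{|y|^2-|x|^2}$. So for every $R'$, the restriction of $f$ to $\{|y|\le R'\}$ is bounded, and is proper as a map to $\mathbb C^*$. The critical locus of $f$ is algebraic, so there are finitely many critical values.

Let $\zeta$ be a regular value. Then $Y_\zeta=f^{-1}(\zeta)$ is a complex manifold of positive dimension, on which $|y|^2$ is strictly plurisubharmonic. Adding a small multiple of $|y|^2$ to a function, we obtain the following maximum principle.
\begin{itemize}
\item[($*$)] A continuous plurisubharmonic function on $Y_\zeta$ attains its maximum over the compact set $Y_\zeta\cap\{|y|\le R'\}$ at a point with $|y|=R'$.
\end{itemize}
The regular fibres are dense, so (1) follows. Since $|y|^2$ has no local maximum on $Y_\zeta$, it is also unbounded on every component of $Y_\zeta$ and of $Y_\zeta\cap\Omega$. Hence there is at most one section over $Y_\zeta$ that agrees with $s$ for large $|y|$, and such a section agrees with $s$ on all of $Y_\zeta\cap\Omega$. Call the regular value $\zeta$ \emph{good} if this section exists. All large $\zeta$ are good, since then $Y_\zeta\subset\Omega$.

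\emph{The set $G$ of good values is open.} If $\zeta$ is good, we have a section over the closed set $Y_\zeta\cup\{|y|\ge R+1\}$. A section of an \'etal\'e space over a closed subset of a metrizable space extends to a neighbourhood. By properness, this neighbourhood contains all nearby fibres. This also shows that the extensions form a continuous section over $f^{-1}(G)$, which we still call $s$. By ($*$), applied with $R'>R$, the function $u\circ s$ is bounded above on $f^{-1}(G)\cap K$ for every compact $K\subset Y$.

\emph{The set $G$ is closed among the regular values.} Let $\zeta_n\in G$ converge to a regular value $\zeta$, and put $K=Y_\zeta\cap\{|y|\le R+2\}$. Since $f$ is a submersion near $K$, there are continuous maps $h_n:K\to Y_{\zeta_n}$ converging uniformly to the inclusion. The function $u$ is bounded above at the points $s(h_n(p))$, uniformly in $n$ and $p$. So for large $n$, each $s(h_n(p))$ can be continued along the segment from $h_n(p)$ to $p$. This defines a continuous section over $K$, which equals $s$ where $|y|\ge R+1$. Hence $\zeta$ is good.

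The regular values form a connected set, so all of them are good. Finally, let $p$ lie on a critical fibre. Since $u\circ s$ is bounded above near $p$, some value of $s$ lies on a section over a ball containing $p$. The complement of the critical fibres in this ball is connected, so the two sections agree on it. Thus $s$ extends to $Y$.
\end{proof}

\subsection{Gluing}
We need only a simple case of the gluing construction of Collins and Polishchuk \cite{CP}.

\begin{lemma}\label{l:glue}
Let $\cT=\langle\cT_1,\dots,\cT_n\rangle$ be a semiorthogonal decomposition. Let $\sigma_i=(Z_i,\cP_i)\in\Stab(\cT_i)$ satisfy $D_{\Hom}(\sigma_i,\sigma_j)<-1$ for all $i\ne j$. Then $Z=\bigoplus Z_i$ and $\cP(\phi)=\bigoplus\cP_i(\phi)$ define a stability condition on $\cT$. It depends continuously on the $\sigma_i$, and its stable objects are those of the $\sigma_i$.
\end{lemma}

\begin{proof}
Only the existence of HN filtrations needs an argument. Filter an object by its components, and refine by their HN filtrations. Suppose that a factor $E$ is followed by a factor $F$ from a different $\cT_i$, with $\phi(E)\le\phi(F)$. Then $\Hom(F,E[1])=0$, so the two factors split and can be interchanged. Finitely many such interchanges put the phases in decreasing order.
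\end{proof}

\section{Proof of main results}\label{s:proofs}

\subsection{Construction of the family}
For $J\subset S$ and a coset $C\in W/W_J$, let $\cD_C\subset\cD$ be the triangulated subcategory generated by the $\Delta_w$ with $w\in C$. By (O2), it is stable under $\BB_J$.

\begin{definition}
A functor $H$ on $\cD^{op}\times\cD$, cohomological in each variable, is \emph{admissible} if it has two properties. First, $H(\Psi E,\Psi F)\cong H(E,F)$ for $\Psi=[1]$ and for $\Psi=\Phi_s$, $s\in S$. Second, $H(E,F[n])=0$ for all $E,F\in\cO_0$ and $n<0$.
\end{definition}

For example, $\Hom$ is admissible.

\begin{proposition}\label{p:ind}
For all $J$, $C$ and $\xi\in\check A$, there is a holomorphic $\BB_J$-equivariant map $\sigma_{C,\xi}:\widetilde X_J\to\Stab(\cD_C)$ with central charge $Z_{\la,\xi}$, having the following properties.
\begin{itemize}
\item[(a)] There is an $R$ such that, if $\la\in T_J$ and $\pr{y}{\check\alpha}>R$ for all $\alpha\in J$, then the stable objects are the shifts of the $\Delta_w$ with $w\in C$. The phase of $\Delta_w$ is then $\pr{wy}{\xi}/\pi$.
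\item[(b)] Given $C,C'\in W/W_J$, elements $\xi,\xi'\in\check A$ and an admissible $H$, there is a constant $c$ such that, for all $\la\in\widetilde X_J$,
\[ D_H(\sigma_{C,\xi}(\la),\sigma_{C',\xi'}(\la))\le c(1+|y|). \]
\end{itemize}
\end{proposition}

By (S1), property (a) determines the map. The left side of (b) is $\BB_J$-invariant, so it is a function on $X_J$. The point of (b) is that the bound is uniform in $x$, and uniform near the hyperplanes.

We argue by induction on $J$. For $J=\emptyset$, we give $\Delta_w$ the phase $0$.

\begin{proof}[Proof when $J=\{s\}$]
Write $C=\{w,ws\}$ with $w<ws$, and put $M=\Delta_w/\Delta_{ws}$. Then $\Phi_sM=M[1]$. In the coordinate $z=\pr{w\la}{\xi}$, the tube $T_J$ is the upper half-plane. The charges of $\Delta_w$, $\Delta_{ws}$ and $M$ are $e^z$, $e^{-z}$ and $2\sinh z$.

The pairs $\{\Delta_w,\Delta_{ws}[1]\}$ and $\{\Delta_{ws},M\}$ each generate $\cD_C$. Within each pair there are no negative Exts, no maps between different members, and only scalar endomorphisms. The one case that is not immediate is
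\[ \Hom(\Delta_{ws},M)\subset\Hom(\theta_s\Delta_w,M)=\Hom(\Delta_w,\theta_sM)=0. \]
So each pair is the set of simple objects of a finite length heart (see \cite{KY}). Call these hearts $\mathcal A_1$ and $\mathcal A_0$ respectively. By (O1), $\mathcal A_1$ is the category of representations of the $A_2$ quiver. Its third indecomposable object is $M$, which has $\Delta_w$ as a subobject.

Put $\vartheta=\operatorname{Im}z/\pi$. For $0<\vartheta<1$, use the heart $\mathcal A_1$, with $\Delta_w$ of phase $\vartheta$ and $\Delta_{ws}[1]$ of phase $1-\vartheta$. Here $M$ is stable exactly when $\vartheta<1/2$. For $\vartheta>1/2$, use Lemma \ref{l:glue}, with $\Delta_w$ and $\Delta_{ws}$ of phases $\vartheta$ and $-\vartheta$. The two definitions agree for $1/2<\vartheta<1$. They give a family $\sigma^+$ on $T_J$ satisfying (a).

Near a point $z_0>0$ there is also a family $\sigma^0$ with $\cP(-\frac12,\frac12]=\mathcal A_0$. As $z\to z_0$ in $T_J$, the $\sigma^+$-phases of $\Delta_{ws}$ and $M$ tend to $0$. Hence $\sigma^+=\sigma^0$ there.

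As $z\to-z_0$ in $T_J$, the phases of $\Delta_w$ and $M$ tend to $0$ and $1$. So for $\Phi_s\sigma^+(z)$, both $\Delta_{ws}=\Phi_s\Delta_w$ and $M=\Phi_sM[-1]$ are stable of phase near $0$. Hence $\Phi_s\sigma^+(z)=\sigma^0(-z)$. The translates of $\sigma^+$ therefore patch to an equivariant family on $\widetilde X_J$.

On $T_J$, every stable object is a shift of a stable module whose phase lies in $[-\vartheta,\vartheta+1]$. Admissibility now gives (b) on $T_J$. It holds everywhere by invariance and continuity.
\end{proof}

\begin{proof}[Proof when $|J|\ge2$]
Consider the space of pairs $(\la,\sigma)\in\widetilde X_J\times\Stab(\cD_C)$ such that $\sigma$ has central charge $Z_{\la,\xi}$. Let $\cE$ be its quotient by the pure braid group. This group acts freely and properly on $\widetilde X_J$, so $\cE$ is Hausdorff and $\cE\to X_J$ is a local biholomorphism. The family we want is the same thing as a $W_J$-equivariant section of $\cE$.

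\emph{Step 1: gluing.} For $I\subsetneq J$, write $\la=\la'+\la''$ with $\la'\in V_I$ and $\la''\perp V_I$. For a large constant $K$, put
\[ U_I=\{\la\in X_J:\pr{y''}{\check\alpha}>K(1+|y'|)\text{ for all }\alpha\in J\setminus I\}. \]
On $U_I$, every positive coroot of $W_J$ that does not belong to $W_I$ is positive on $y$. So $U_I\to X_I$ is a trivial bundle with convex fibres. Its universal cover maps to $\widetilde X_J$, matching the chosen tubes, equivariantly for $\BB_I\to\BB_J$.

Split $C$ into $W_I$-cosets $C_i$, with minimal elements $w_i$. By (O1), a non-zero morphism from $\cD_{C_i}$ to $\cD_{C_j}$ forces $w_i\ge w_j$. So the $\cD_{C_i}$, suitably ordered, form a semiorthogonal decomposition of $\cD_C$. Define $\sigma_i$ from $\sigma_{C_i,\xi}(\la')$ by multiplying the central charge by $e^{\pr{w_i\la''}{\xi}}$ and adding $\pr{w_iy''}{\xi}/\pi$ to all phases. Its central charge is the restriction of $Z_{\la,\xi}$.

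Suppose that $w_i>w_j$. Write $w_i=uv_i$ and $w_j=uv_j$, with $u$ minimal in $C$. For each fundamental weight $\omega_\alpha\in V_J$ with $\alpha\in J\setminus I$, the vector $v_j\omega_\alpha-v_i\omega_\alpha$ is a non-negative combination of roots in $J$. At least one of these vectors is non-zero, and $u$ sends $J$ to positive roots. Hence there is a $c_0>0$, independent of $K$, with
\[ \pr{w_jy''-w_iy''}{\xi}/\pi\ \ge\ c_0\min_{\alpha\in J\setminus I}\pr{y''}{\check\alpha}. \]
Combining this with (b) for $I$, we obtain
\begin{equation}\label{e:gap}
D_{\Hom}(\sigma_i,\sigma_j)\le(c-c_0K)(1+|y'|)\qquad(i\neq j).
\end{equation}
For large $K$, Lemma \ref{l:glue} applies. The glued family is $\BB_I$-equivariant, so it gives a $W_I$-equivariant section over $U_I$.

A point of $U_I$ can be moved by $W_I$ so that $y$ is $J$-dominant, and the stabilizer of $y$ then lies in $W_I$. So $wU_I$ is disjoint from $U_I$ for $w\in W_J\setminus W_I$. We obtain an equivariant section $s_I$ over $W_JU_I$.

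\emph{Step 2: patching.} For proper subsets $I_1,I_2$ of $J$, the set $T_J\cap U_{I_1}\cap U_{I_2}$ is convex, and is stable under $\la\mapsto t\la$ for $t\ge1$. For $t\gg0$, property (a) for $I_1$ and $I_2$ shows that both sections give the same stability condition at $t\la$. Its stable objects are the shifts of the $\Delta_w$, with the phases in (a). So $s_{I_1}=s_{I_2}$ on this convex set. Its $W_J$-translates are dense in $W_JU_{I_1}\cap W_JU_{I_2}$, so the sections agree on the whole overlap.

The sets $W_JU_I$ cover $\Omega=\{\la\in X_J:|y|>R\}$ when $R$ is large. To see this, let $y$ be $J$-dominant, and list the numbers $\pr{y}{\check\alpha}$, $\alpha\in J$, as $y_1\le\dots\le y_n$. Put $y_0=0$. If $I$ consists of the first $i$ of these roots, then $|y'|$ is bounded by a constant times $y_i$. So there is a $K_1$ such that $y_{i+1}>K_1(1+y_i)$ implies $\la\in U_I$. If this inequality fails for all $0\le i<n$, then $y$ is bounded.

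\emph{Step 3: extension.} We now have an equivariant section over $\Omega$. Pure braids act trivially on $K^0$, so $\log\kappa$ descends to $\cE$. By Proposition \ref{p:psh} and (S1), Proposition \ref{p:hartogs}(2) applies, and the section extends to $X_J$. The extension is equivariant because $X_J$ is connected. Property (a) holds by the construction on $U_\emptyset$.

\emph{Step 4: the estimate.} Take $K$ and $R$ large enough for both $(C,\xi)$ and $(C',\xi')$. Over $U_I\cap\Omega$, every stable object comes from one of the pieces. So (b) for $I$ bounds $D_H$ there by a constant times $1+|y'|+|y''|$. By invariance, (b) holds on $\Omega$. Unless $H$ vanishes on $\cD_C^{op}\times\cD_{C'}$, the function $D_H$ is therefore finite, continuous and plurisubharmonic on $X_J$, by Proposition \ref{p:psh}. It is bounded above where $|y|=R+1$. By Proposition \ref{p:hartogs}(1), it is bounded above where $|y|\le R+1$.
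\end{proof}

\subsection{Proof of Theorem \ref{t:A}}
Put $\sigma=\sigma_\xi=\sigma_{W,\xi}$. Uniqueness follows from (S1), so it remains to prove Propositions \ref{p:real} and \ref{p:embed} below.

\begin{proposition}\label{p:real}
For $x\in A$, the stability condition $\sigma(x)$ has $\cP(0)=\cO_0$.
\end{proposition}

\begin{proof}
The dual of a stability condition $(Z,\cP)$ has central charge $\overline Z$ and slices $\DD\cP(-\phi)$. Fix $y\in A$, and lift the convex set $A+i\fh^*_{\mathbb R}\subset X$ through $A$. We claim that $\sigma(x-ity)$ is the dual of $\sigma(x+ity)$ for all real $t$. The central charges agree, so it suffices to check this for $t\gg0$.

By (a), the stable objects of the dual are then the shifts of the $\nabla_w$, with $\nabla_w$ of phase $-t\pr{wy}{\xi}/\pi$. On the other hand, we can move the imaginary part from $A$ to $-A$ along a minimal gallery, keeping $x$ fixed. This shows that $x-ity$ lies in $\tilde w_0T$. So the stable objects there are the shifts of the $\Phi(\tilde w_0)\Delta_v$, which have phases $-t\pr{vw_0y}{\xi}/\pi$.

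Choose a reduced word for $w_0$ that begins with one for $v^{-1}w_0$. By (O2), these first letters take $\Delta_v$ to $\Delta_{w_0}=\nabla_{w_0}$. By (O3), the remaining letters take $\nabla_{w_0}$ to $\nabla_{vw_0}$. So $\Phi(\tilde w_0)\Delta_v\cong\nabla_{vw_0}$, which proves the claim.

At $t=0$ the central charge is real, so $\cP(0)$ is the heart of a bounded t-structure. By the claim, it is stable under $\DD$. We finish with an argument in the style of \cite{MO}. Let $E\in\cP(0)$ have top cohomology $H^n(E)$. A simple quotient of $H^n(E)$ is a submodule of $\DD H^n(E)$, so
\[ \Hom(E,(\DD E)[-2n])=\Hom(H^n(E),\DD H^n(E))\ne0. \]
Hence $n\le0$. Applying this also to $\DD E$, we find $E\in\cO_0$. An inclusion of hearts of bounded t-structures is an equality.
\end{proof}

\begin{lemma}\label{l:faithful}
If $b\in\BB_W$ and $\Phi(b)\Delta_e\cong\Delta_e$, then $b=1$.
\end{lemma}

\begin{proof}
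Soergel's functor \cite{S} identifies the projectives of $\cO_0$ with ungraded Soergel modules. It takes the complex of projectives $\Phi(b)\Delta_e$ to the reduction, modulo polynomials of positive degree, of the Rouquier complex $F_b$ of Soergel bimodules \cite{R}. (A change of conventions replaces $b$ by its image under an automorphism or anti-automorphism.)

Under reduction, the indecomposable bimodules stay indecomposable and pairwise non-isomorphic, and their endomorphisms of positive degree become nilpotent. So minimal complexes stay minimal. Therefore $F_b$ is homotopic to a grading shift of the unit bimodule. Evaluating its class at the trivial and sign characters of the Hecke algebra shows that this shift is zero. By Jensen's theorem \cite{J}, the map $b\mapsto F_b$ is injective on homotopy classes in finite type. So $b=1$.
\end{proof}

\begin{proposition}\label{p:embed}
The map $\sigma$ is a proper injective immersion.
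\end{proposition}

\begin{proof}
It is an immersion because $W\xi$ spans $\fh$.

Suppose that $\sigma(\la_1)=\sigma(\la_2)$, and let $p\in\fh^*$ be the difference of the images of $\la_2$ and $\la_1$. Then $p$ is purely imaginary, and $Z_{\mu+p,\xi}=Z_{\mu,\xi}$ for all $\mu$. Move the two points along parallel paths in $X$, until both imaginary parts lie deep in $A$. By (S1), the stability conditions stay equal. We obtain $\sigma(\mu)=\Phi(b)\sigma(\mu+p)$, where $\mu$ and $\mu+p$ lie in the region of $T$ described in (a), and $b$ is a pure braid.

Comparing stable objects and their classes gives $\Phi(b)\Delta_w\cong\Delta_w[n_w]$. The projective cover $P$ of $\Delta_{w_0}$ is injective. The adjunction map $P\to\theta_sP\cong P\oplus P$ is a monomorphism, so $\Phi_sP\cong P$. Since $\Hom(P,\Delta_w[n])\ne0$ exactly when $n=0$, all the $n_w$ vanish. Comparing phases now gives $p=0$, and Lemma \ref{l:faithful} gives $b=1$. So the two paths in $\widetilde X$ have the same endpoint, and $\la_1=\la_2$.

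Next, suppose that $\sigma(\la_n)$ converges. The real parts $x_n$ are bounded, since $|Z(\Delta_w)|=e^{\pr{wx}{\xi}}$. To bound the $y_n$ we use the global dimension of \cite{IQ}. This is the supremum of $\phi(F)-\phi(E)$ over semistable $E,F$ with $\Hom(E,F)\ne0$. It is finite at $\sigma(\rho)$ and Lipschitz in the slicing, so it is bounded on our sequence.

For any large $K$, every point with $|y|$ large enough is conjugate to a point of some $U_I$, where $\sigma$ is glued. (In rank one, $I=\emptyset$.) Since $\Hom(\Delta_{w_0},\Delta_e)\ne0$, there is a non-zero map between stable objects of different pieces. By \eqref{e:gap}, the global dimension there is at least $c_0K-c$. Hence the $y_n$ are bounded.

Passing to a subsequence, the images of the $\la_n$ converge to a point of $\fh^*$. On a small ball $B$ about this point there is a lift $\sigma'$ through $\lim\sigma(\la_n)$. For large $n$, the map $\sigma$ is the pullback of $\sigma'$ on the component of the preimage of $B\cap X$ that contains $\la_n$. Since $\sigma$ is injective, this component does not depend on $n$, and maps bijectively to $B\cap X$. A small loop around a hyperplane is non-trivial in $\pi_1(X)$, so $B$ meets no hyperplane. Thus the subsequence converges in $\widetilde X$.
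\end{proof}

\subsection{Dependence on $\xi$}
Now that we know the hearts over the real points, we can sharpen (b). Write $w\rightsquigarrow w'$ if $H(\Delta_w,\Delta_{w'}[n])\ne0$ for some $n$.

\begin{proposition}\label{p:sharp}
Let $H\neq0$ be admissible, and let $\xi,\xi'\in\check A$. For $\la\in T$,
\[ D_H(\sigma_\xi(\la),\sigma_{\xi'}(\la))\le\frac1\pi\max_{w\rightsquigarrow w'}\bigl(\pr{wy}{\xi}-\pr{w'y}{\xi'}\bigr). \]
In particular, for all $\la\in\widetilde X$, the slicings satisfy
\begin{equation}\label{e:lip}
d(\cP_\xi(\la),\cP_{\xi'}(\la))\le|y|\,|\xi-\xi'|/\pi.
\end{equation}
\end{proposition}

\begin{proof}
Call the right side of the first inequality $c$. Let $u(\zeta)$ be the value of $D_H$ at $x+\zeta y$. The function $u-c\operatorname{Im}\zeta$ is subharmonic on the upper half-plane. By (b), it is bounded above on each strip $0<\operatorname{Im}\zeta<h$. By (a) and admissibility, it is at most $0$ on the line $\operatorname{Im}\zeta=h$ when $h$ is large.

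At all but finitely many real $\zeta$, the point $x+\zeta y$ lies in a real chamber. Both stability conditions then have $\cP(0)=\Phi(b)\cO_0$ for the same braid $b$, so $u(\zeta)\le0$ by admissibility. The Phragm\'en-Lindel\"of principle gives $u(i)\le c$.

For $H=\Hom$, the relation $w\rightsquigarrow w'$ implies $w\ge w'$, and hence $\pr{wy}{\xi}\le\pr{w'y}{\xi}$. So \eqref{e:lip} follows from \eqref{e:dist} on $T$. It holds everywhere by equivariance and continuity.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
For $0<t\le1$, write $\sigma_t=(Z_t,\cP_t)=\sigma_{\xi_0+t\xi}$. By \eqref{e:lip}, the functions $\phi^\pm_t(E)$ converge as $t\to0$ to limits $\phi_0^\pm(E)$. The convergence is uniform in $E$, and locally uniform in $\la$. It follows also that the maps $\la\mapsto\cP_t(\la)$ are equicontinuous.

For a simple module $L$, let $a(L)$ be the order of vanishing at $t=0$ of
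\[ Z_{\rho,\xi_0+t\xi}(L)=(\ch L)(e^{\xi_0+t\xi})\prod_{\alpha>0}2\sinh\tfrac12\pr{\alpha}{\xi_0+t\xi}. \]
In case (G), we have $a(L)=N-\GK(L)$. Indeed, filter $L$ by applying the PBW filtration of $U(\mathfrak n^-)$ to a highest weight vector. In degree $n$, the $\xi$-weights lie between $c_1n$ and $c_2n$ below the highest one, for some $c_1,c_2>0$. So the character grows like $t^{-\GK(L)}$.

In case (P), the product vanishes to order $k$. If $L\in\cO_0^\fp$, the character has a finite positive limit, because $L$ is a quotient of a parabolic Verma module. Otherwise, some negative root vector of $\fl$ acts non-nilpotently on the highest weight vector, and the character is unbounded. So $a(L)\le k$, with equality exactly for $L\in\cO_0^\fp$.

Write $[E:L]=\sum_n[H^n(E):L]$. Let $\cD^{\ge k}$ consist of the complexes with $[E:L]=0$ whenever $a(L)<k$. Let $\cQ$ be the quotient of $\cO_0$ by the Serre subcategory generated by the $L$ with $a(L)>k$. The quotient functor $j:\cD\to D^b(\cQ)$ is essentially surjective. Put $\overline\cC=j(\cD^{\ge k})$. This is the full subcategory of complexes with cohomology in $\cO_0^d$ in case (G), and in $\cO_0^\fp$ in case (P).

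We first construct a family on $\overline\cC$. This is a quotient by objects of negligible mass, in the spirit of \cite{Bo,BPPW}. We then pull the family back along the natural functor $r:D^b(\cB)\to\overline\cC$, which is t-exact and conservative but not in general full.

\begin{lemma}\label{l:mass}
The ratio of $m_{\sigma_t(\la)}(E)$ to $\sum_L[E:L]\,t^{a(L)}$ is bounded above and below by positive constants. The bounds are uniform in $t$ and $E\neq0$, and locally uniform in $\la$.
\end{lemma}

\begin{proof}
This holds at $\la=\rho$ by Proposition \ref{p:real}. Each point of $\widetilde X$ is the centre of a ball $B$ on which, for every $t$, the slicings $\cP_t$ are within $1/4$ of each other. Let $E$ be $\sigma_t(\la)$-semistable of phase $\phi$, with $\la\in\frac12B$. Then $h(\mu)=\operatorname{Re}(e^{-i\pi\phi}Z_{\mu,\xi_0+t\xi}(E))$ is harmonic on $B$, and
\[ h(\mu)\ge m_{\sigma_t(\mu)}(E)/\sqrt2>0,\qquad h(\la)=m_{\sigma_t(\la)}(E). \]
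Harnack's inequality gives $m_{\sigma_t(\mu)}(E)\le c\,m_{\sigma_t(\la)}(E)$ for $\mu\in\frac12B$, where $c$ depends only on the rank. By (S4), the same inequality holds for all $E$. Now join $\la$ to $\rho$ by a chain of such balls.
\end{proof}

In particular, for $E\in\cD^{\ge k}$ we have $Z_t(E)=O(t^k)$. So $t^{-k}Z_t(E)\to Z^\cB_\la(E)$, and this limit depends only on the class of $jE$.

The category $\cQ$ is that of modules over a finite-dimensional algebra, and $\cB$ is that of modules over a quotient algebra. So $r$ extends to a functor $D^+(\cB)\to D^+(\cQ)$ with a left t-exact right adjoint $r^!$. Since the autoequivalences $\Phi_s$ commute with $r$, they commute with $r^!$. Therefore the functors
\[ H_1(E,F)=\Hom(jE,jF),\qquad H_2(E,F)=\Hom(jE,rr^!jF) \]
are admissible.

\begin{lemma}\label{l:vanish}
If $\phi_0^-(E)>\phi_0^+(F)$, then $H_1(E,F)=H_2(E,F)=0$.
\end{lemma}

\begin{proof}
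For $y\in A$, put $e(w)=\pr{wy}{\xi_0}$. This function is non-increasing in the Bruhat order. It is enough to show that $w\rightsquigarrow w'$ implies $e(w)\le e(w')$. For then Proposition \ref{p:sharp}, with equivariance and continuity, gives $D_{H_i}(\sigma_t,\sigma_t)\le2t|y||\xi|/\pi$ everywhere.

In case (G), $e=0$. In case (P), $j$ is the identity, and the claim for $H_1$ is (O1). For $H_2$, suppose that $w\rightsquigarrow w'$. Then some composition factor $L_v$ of the cohomology of $r^!\Delta_{w'}$ has $\Ext^*(\Delta_w,L_v)\ne0$. So $w\ge v$.

By adjunction, $\Ext^*_{\cO}(P_v^\fp,\Delta_{w'})\ne0$, where $P^\fp_v$ is the projective cover of $L_v$ in $\cO_0^\fp$. This module is filtered by parabolic Verma modules indexed by elements $u\le v$. Each of these is resolved by modules $\Delta_{zu}$ with $z$ in the Weyl group of $\fl$. So $zu\ge w'$ for some such $z$ and $u$, and
\[ e(w)\le e(v)\le e(u)=e(zu)\le e(w'). \qedhere \]
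\end{proof}

Let $\overline\cP_\la(\phi)\subset\overline\cC$ consist of $0$ and the objects $G$ with the following property. For every $\epsilon>0$, there is an $E\in\cD^{\ge k}$ with $jE\cong G$ and $|\phi_0^\pm(E)-\phi|<\epsilon$.

\begin{proposition}\label{p:quot}
The pairs $\overline\sigma(\la)=(Z_\la^\cB,\overline\cP_\la)$ form a continuous, equivariant family of stability conditions on $\overline\cC$. Over $A$, the slice $\overline\cP_\la(0)$ is the standard heart.
\end{proposition}

\begin{proof}
The vanishing of morphisms between slices is Lemma \ref{l:vanish} for $H_1$.

Let $E\in\cD^{\ge k}$ satisfy $|\phi_0^\pm(E)-\phi|<\epsilon<1/4$. For small $t$, the argument of $Z_t(E)$ is within $\pi\epsilon$ of $\pi\phi$, and $|Z_t(E)|\ge m_{\sigma_t}(E)/\sqrt2$. Divide by $t^k$ and apply Lemma \ref{l:mass}. We find that $|Z^\cB_\la(E)|$ is at least a positive constant times the total length of the cohomology of $jE$. Letting $\epsilon\to0$ shows that the non-zero objects of $\overline\cP_\la(\phi)$ have central charge of phase $\phi$. It also proves the support property.

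We now construct HN filtrations. Fix $E\in\cD^{\ge k}$ with $jE\neq0$. The masses of its $\sigma_t$-HN factors add up to $O(t^k)$. By Lemma \ref{l:mass}, when $t$ is small all these factors lie in $\cD^{\ge k}$, and the number not killed by $j$ is bounded independently of $t$. Choose a sequence $t\to0$ along which the phases of the surviving factors converge. Let $\vartheta_1>\dots>\vartheta_n$ be the distinct limits.

Given a small $\epsilon$, take $t$ far along this sequence. Let $E_i$ be the $\sigma_t$-truncation of $E$ to the interval of radius $\epsilon/2$ about $\vartheta_i$. Then $|\phi_0^\pm(E_i)-\vartheta_i|<\epsilon$, and $jE$ has a filtration with factors $jE_1,\dots,jE_n$.

Suppose that the $E'_i$ arise from a second such choice. By Lemma \ref{l:vanish}, $\Hom(jE_i[p],jE'_l)=0$ for $i<l$ and $p\ge0$. The same holds with the two choices exchanged. The usual uniqueness argument for HN filtrations gives $jE_i\cong jE_i'$. So $jE_i$ does not depend on $\epsilon$, and lies in $\overline\cP_\la(\vartheta_i)$.

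Finally, the $\vartheta_i$ lie in $[\phi_0^-(E),\phi_0^+(E)]$. Hence $d(\overline\cP_\la,\overline\cP_\mu)\le\sup_td(\cP_t(\la),\cP_t(\mu))$, which gives continuity. Equivariance and the last assertion are inherited from the $\sigma_t$.
\end{proof}

The hypothesis that makes the pullback work is the vanishing of $H_2$. It is an analogue of Polishchuk's criterion for inducing t-structures \cite{P}, which also underlies \cite{Li}.

\begin{lemma}\label{l:pull}
Let $\tau\in\Stab(D^b(\cB))$ have central charge $Z_\la^\cB$. Suppose that $r\cP_\tau(\phi)\subset\overline\cP_\la(\phi-\frac14,\phi+\frac14)$ for all $\phi$. Then $\cP_\tau(\phi)=r^{-1}\overline\cP_\la(\phi)$ for all $\phi$.
\end{lemma}

\begin{proof}
Since $r$ is conservative, it suffices to show that $rE$ is semistable for every $0\neq E\in\cP_\tau(\phi)$. Suppose not. The central charge of $rE$ has phase $\phi$, so its last HN factor $F$ has phase $\phi'<\phi$.

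The slicing $\overline\cP_\la$ is at finite distance from the standard one, because $\widetilde X$ is connected. Hence so is $\cP_\tau$. Choose $n$ such that all objects with phases at least $\phi'$, for either slicing, have cohomology in degrees at most $n$. Let $F'\in D^b(\cB)$ be the standard truncation of $r^!F$ to degrees at most $n$. Then
\[ \Hom(E,F')=\Hom(rE,F)\ne0. \]
So the first $\tau$-HN factor $G$ of $F'$ has phase $\vartheta\ge\phi$. On the other hand, by Lemma \ref{l:vanish} for $H_2$, no semistable object of phase greater than $\phi'$ has a non-zero map to $rF'$. So the phases of $rF'$ are at most $\phi'$.

Let $G'$ be the cone of $G\to F'$. The phases of $rG'[-1]$ are less than $\vartheta-3/4$. The triangle $rG'[-1]\to rG\to rF'$ now shows that all phases of $rG$ lie in $(\vartheta-\frac14,\vartheta)$. This is impossible, since the central charge of $rG$ has phase $\vartheta$.
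\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $U\subset\widetilde X$ be the set of $\la$ for which $(Z_\la^\cB,r^{-1}\overline\cP_\la)$ is a stability condition on $D^b(\cB)$. It contains $A$. For $\la\in U$, the support constant of this stability condition is at most $\kappa(\overline\sigma(\la))$, for compatible norms. By (S1), it can therefore be deformed over a ball about $\la$ whose radius is locally bounded below on $\widetilde X$.

Consider the subset of this ball on which the deformation has slicing $r^{-1}\overline\cP$. By continuity of both families and Lemma \ref{l:pull}, it is open and closed. So it is the whole ball. Thus $U$ is open and closed, $U=\widetilde X$, and the family is continuous. It is holomorphic and unique by (S1). It is equivariant because $r$ commutes with the $\Phi_s$.
\end{proof}

\subsection{Proof of Theorem \ref{t:C}}
The central charge $Z^{\mathrm{pol}}$ is $W$-equivariant. So it suffices to check positivity on $A$, and the wall condition for the pairs $A$, $sA$. Let $L$ be simple, with $[L]=\sum a_w[\Delta_w]$, and put
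\[ g(b,\la)=\sum_wa_w\max(0,b+\pr{w\la}{\xi})^N. \]

\emph{Positivity.} Let $\nu(b)$ be the number of tuples $(n_\alpha)\in\mathbb Z_{\ge0}^N$ with $\sum n_\alpha\pr{\alpha}{\xi}\le b$. Let $\la\in A$ be integral, and translate $L$ to the block of $\la-\rho$. The total dimension of the weight spaces with $\pr{\mu+\rho}{\xi}\ge-b$ is $\sum a_w\nu(b+\pr{w\la}{\xi})$. This is non-negative and non-decreasing in $b$. Replace $(b,\la)$ by $(nb,n\la)$, divide by $n^N$, and let $n\to\infty$. We find that $g(\cdot,\la)$ is non-negative and non-decreasing. By homogeneity and continuity, this holds for all $\la\in A$.

The function $g(\cdot,\la)$ is not zero, since $\int_{\mathbb R}e^{-b}g(b,\la)\,db=N!\,Z_{\la,\xi}(L)>0$ by Theorem \ref{t:A}. It is a polynomial for $b>|\xi||\la|$. If it vanished at a point of this range, it would vanish on an interval of it, and hence everywhere. So it is positive there. Taking $b=c(1+|\la|^2)$ gives $Z_\la^{\mathrm{pol}}(L)>0$.

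\emph{Orders of vanishing.} We use harmonic polynomials, as in \cite{ABM,N}. Put $p_n(L)=\sum a_w\pr{w\la}{\xi}^n$ and $k=N-\GK(L)$. By Lemma \ref{l:mass}, $p_n(L)=0$ for $n<k$. By Theorem \ref{t:B}, $p_k$ is positive on $A$ for every module of Gelfand-Kirillov dimension $N-k$.

The Laplacian of $p_k(L)$ is a multiple of $p_{k-2}(L)$, so $p_k(L)$ is harmonic. It therefore has at most a simple zero on the wall of $s$, and if it vanishes there, it is odd under $s$. Suppose that $\theta_sL\ne0$. Then $\theta_sL$ contains $L$ and has the same Gelfand-Kirillov dimension. So $p_k(L)+p_k(L)\circ s=p_k(\theta_sL)\ne0$, and $p_k(L)$ does not vanish on the wall.

The coefficient of $c^{N-k}$ in $Z^{\mathrm{pol}}(L)$ is a positive multiple of $(1+|\la|^2)^{N-k}p_k(L)$. So for all but finitely many $c$, the order of $Z^{\mathrm{pol}}(L)$ along the wall is at most $1$, and is $0$ if $\theta_sL\neq0$. If $\theta_sL=0$, then $Z^{\mathrm{pol}}(L)$ is odd under $s$, so its order is exactly $1$.

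\emph{The wall condition.} By positivity, there is no cancellation between composition factors. Hence $\cC_1=\ker\theta_s$ and $\cC_2=0$. The functor $\Phi_s$ preserves $\cC_1$ and acts on it as $[1]$. If $L$ is simple and $\theta_sL\ne0$, then $L\to\theta_sL$ is injective, so $\Phi_sL\in\cO_0$. Thus $\Phi_s$ preserves the standard heart of $\cD/\cC_1$. This is the required condition. \qed

\section{Further directions}\label{s:further}

\subsection{The rest of the stability manifold}
The submanifold in Theorem \ref{t:A} has dimension $\dim\fh$, whereas $\Stab(\cD)$ has dimension $|W|$. We have not described the component that contains it. A natural next step is to let $\xi$ be complex, with the twisting functors providing the monodromy in that variable. We have also not treated singular blocks.

\subsection{Affine braid groups}
Our results do not answer the question of \cite{ABM} for coherent sheaves on resolved Slodowy slices, where the arrangement is affine. Proposition \ref{p:psh} applies to those categories as well. What is missing is a replacement for the exceptional collection of Verma modules, which gave us the family near infinity.

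\end{document}
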